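# Sharp Dimension Threshold for Direct Estimators in Sparse Systems of Ordinary Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct integral estimators are $\sqrt n$-consistent for identifiable systems of differential equations that are linear in their parameters and have fixed dimension. In network reconstruction the dimension $d$ is large and the equations themselves are unknown. We determine how large $d$ may be when $R$ trajectories are observed with noise at $n$ time points each.

We consider sparse polynomial systems with generic coefficients on an arbitrary graph of bounded degree whose nodes have many ancestors, for example a strongly connected graph. A direct estimator finds the terms of an equation, and estimates its coefficients at the parametric rate, as long as $\log d\le cR(\log n)^2/\log\log n$. No incoherence or excitation condition is assumed. This order is optimal over the class, and for no system can an estimator go beyond $\log d=CR(\log n)^2$, even with adaptively chosen initial values. For linear systems the threshold is sharp: an equation with $s$ regulators can be recovered if $s\log d$ is below $R(\log n)^2/(8\log\log n)$, and cannot if it is above.

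## 1. Introduction

Time courses are now recorded for very large collections of genes, metabolites or species. Their interactions are commonly described by ordinary differential equations (ODEs) in which every equation has only a few terms, and the task is to find these terms. We study systems of the form

$$
x_i'(t)=F_i(x(t))=b_i+\lambda_ix_i(t)+\sum_{\mu\in S_i}\theta_{i\mu}\,x(t)^\mu,\qquad i=1,\dots,d,\quad t\in[0,1],\tag{1}
$$

with $x(0)=\xi$. The unknown support $S_i$ consists of $s_i\le s$ monomials, taken from the $p=\binom{d+q}{q}-2$ monomials of degree at most $q$ other than $1$ and $x_i$. This class contains linear models of gene regulation [14], Lotka–Volterra models with immigration, and the polynomial libraries used in equation discovery [3].

The system is started from $R\ge1$ initial values $\xi^{(1)},\dots,\xi^{(R)}$, and we observe

$$
Y_j^{(a)}(k/n)=x_j^{(a)}(k/n)+\varepsilon^{(a)}_{jk},\qquad j\le d,\quad k\le n,\quad a\le R,\tag{2}
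$$

with independent $N(0,\sigma^2)$ errors.

System (1) is linear in its coefficients. For such systems Dattner and Klaassen [8], building on [11], showed that identifiability amounts to nonsingularity of a Gram matrix of integrals along the trajectory. They also showed that a linear regression on the estimated integrals is $\sqrt n$-consistent. Their dimension is fixed, and their theory does not quantify its effect.

Chen, Shojaie and Witten [6] carried this estimator over to sparse additive systems. They proved selection consistency from one trajectory with $\log d$ as large as a power of $n$, assuming eigenvalue and incoherence conditions on the unknown trajectory. Conditions of this kind also appear in [7] and [15]. Schaeffer, Tran and Ward [19] avoid them for quadratic systems by using the velocities at about $s\log d$ random initial values. They ask how far chaotic behaviour along a trajectory can lower this number.

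Identifiability from a single noiseless trajectory is studied in [21], [17] and [2], and sample complexity for linear and Lipschitz classes in [16]. Large or sparse linear systems can be unidentifiable, exactly or in practice [17], [5]. When the dynamics are driven by noise, the noise supplies the excitation and logarithmic sample sizes are known [1], [9]. For deterministic systems it has remained open, to our knowledge, how large a network a few time courses determine.

We show that the boundary lies at

$$
\log d\asymp R\,\frac{(\log n)^2}{\log\log n},
$$

and for linear systems we find the constant. Thus a single time course determines most equations of a generic strongly connected network whose size is superpolynomial in $n$. On the other hand, the regime $\log d=n^c$, familiar from sparse regression, is out of reach of every method when $R$ is bounded.

The reason is as follows. At precision $n^{-1/2}$ an analytic signal has only about $\log n$ visible Taylor coefficients, and this limits the number of supports it can distinguish. That part of the argument rests on classical entropy estimates [12], related to those used to explain parameter sloppiness in [18]. The main work is the converse. We prove that on every graph under consideration, successive derivatives of a signal receive fresh randomness from more and more distant ancestors, and that no sparse polynomial can cancel it.

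Section 2 gives a quantitative form of identifiability. Section 3 defines the estimator, and Section 4 states the positive and negative results. Section 5 is a discussion. All proofs are in the Appendix.

## 2. Identifiability

Draw an edge $u\to w$ if $u\ne w$ and $x_u$ occurs in a monomial of $S_w$. Let $\operatorname{dist}(u,w)$ be the length of a shortest directed path from $u$ to $w$, and call $u$ an ancestor of $w$ if this length is finite. Let $N_i$ consist of $i$ and its parents.

Fix $\kappa\in(0,1)$. Equation $i$ is **deep** if every node of $N_i$ has at least $d^\kappa$ ancestors. In a strongly connected graph every equation is deep.

We write $\theta$ for the vector of all coefficients $b_i,\lambda_i,\theta_{i\mu}$, and $\theta_i$ for those of equation $i$.

**Condition S.**

1. All in-degrees and out-degrees are at most $\Delta$, and $s_i\le s$ for all $i$.
2. The coefficients lie in $[-B,B]$ and the initial values in $[1/B,B]$.
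3. The solutions exist on $[0,1]$ and satisfy $|x_j(t)|\le B$.

For $q=1$, part 3 follows from parts 1 and 2 after enlarging $B$. For $q\ge2$ the same is true if the observation window, before rescaling to $[0,1]$, is short relative to the rates.

Symmetric choices of coefficients and initial values can make two species indistinguishable. So a positive result needs some genericity.

**Condition G.** The coefficients and the initial values $\xi_j^{(a)}$ are independent random variables with densities bounded by $B$. The vectors $\xi^{(a)}$ are identically distributed, and Condition S holds almost surely.

The graph is not random. As in smoothed analysis [20], one may think of arbitrary coefficients and initial values that have been slightly perturbed. Throughout, $c$ and $C$ denote positive constants that depend only on $q,s,\Delta,B,\kappa,\sigma$ and may change from line to line.

For a polynomial $P$ and a trajectory $x$, put

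$$
\|P\|_x^2=\min_{\zeta\in\mathbb R}\int_0^1\Big(\zeta+\int_0^tP(x(v))\,dv\Big)^2dt .
$$

This is the quadratic form of the Gram matrix of [8] after elimination of the initial value. A competitor $\tilde F_i$ fits the trajectory exactly if and only if $\|F_i-\tilde F_i\|_x=0$.

Let $r=2sq+1$. Let $\mathcal P$ be the set of polynomials of degree at most $q$, in at most $r$ of the variables, with coefficients bounded by $4B$. Write $P=\sum_\mu x^\mu P_\mu$, where $x^\mu$ runs over the monomials in the variables of $N_i$ and $P_\mu$ is a polynomial in the other variables. We call $P$ **$\beta$-visible** at $i$ if some $P_\mu$ is a constant of modulus at least $\beta$.

**Proposition 1.** *There are constants $c,C$ with the following property. Assume Condition G with $R=1$, let $d\ge C$, and let equation $i$ be deep. Let $K$ be an integer with $C\le K\le2\sqrt{\log d}$, and let $0<\delta\le K^{-CK}$. Then there is an event $\mathcal G$, determined by $(\theta,\xi)$, with $\mathbb P(\mathcal G^c)\le\delta^c$, such that*

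$$
\mathbb P\big(\mathcal G\cap\{\|P\|_x\le\delta\}\mid\theta\big)\le\delta^{cK}
$$

*for every $P\in\mathcal P$ that is $\delta^c$-visible at $i$.*

The exponent grows with $K$, and $\mathcal G$ does not depend on $P$. Together these two facts permit a union bound over far more than $1/\delta$ competitors. For linear systems we obtain the exact exponent.

**Proposition 2.** *Let $q=1$, and let $d,i,K$ be as in Proposition 1. There is an event $\mathcal G$, determined by $\theta$, with $\mathbb P(\mathcal G^c)\le e^{-K}$, on which*

$$
\mathbb P\big(\|P\|_x\le e^{-L}\mid\theta\big)\le\exp\Big\{-KL\Big(\frac12-\frac{C}{\log L}\Big)\Big\}
$$

*for all $L\ge C$ with $K\le L/\log L$, and all $P\in\mathcal P$ in which some variable of $N_i$ has a coefficient of modulus at least $e^{-K}$.*

## 3. Methodological approach

Let $\hat x_j^{(a)}$ be the least squares polynomial of degree $m_n=\lceil(\log n)^2\rceil$ fitted to the observations of $x_j^{(a)}$. Let $\chi$ be a fixed function that equals the identity on $[-B,B]$ and is bounded together with its first two derivatives. It is applied coordinatewise. For a candidate right-hand side $\tilde F_i$ we use the integral criterion of [8],

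$$
Q_n(\tilde F_i)=\frac1R\sum_{a=1}^R\min_{\zeta}\int_0^1\Big(\hat x_i^{(a)}(t)-\zeta-\int_0^t\tilde F_i\big(\chi(\hat x^{(a)}(v))\big)\,dv\Big)^2dt .
$$

A set $S$ of at most $s$ monomials is *accepted* if some $\tilde F_i$ of the form (1), with support $S$ and coefficients in $[-B,B]$, satisfies

$$
Q_n(\tilde F_i)\le\epsilon_n^2,\qquad \epsilon_n^2=(\log n)^3/n .
$$

Among the accepted sets we keep those with the fewest elements. Among these we choose as $\hat S_i$ one with the smallest sum of degrees. Finally, $\hat\theta_i$ is the unconstrained minimizer of $Q_n$ on the support $\hat S_i$. Where these prescriptions fail, the estimators are defined arbitrarily.

The preference for low degrees matters. A large network may contain a species whose trajectory is almost constant, and multiplying a true term by this species hardly changes the fit.

The procedure solves $O(p^s)$ convex quadratic programs, each in at most $s+2$ unknowns. For fixed $s$ and $q$ its cost is polynomial in $d$, $n$ and $R$. It needs no solution of the ODE and no initial guess.

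## 4. Asymptotic properties

We let $n\to\infty$ and $d\to\infty$, while $R\ge1$ may vary arbitrarily. The constants in Conditions S and G are fixed.

### 4.1. Polynomial systems

**Theorem 1.** *There is a constant $c>0$ such that, under Condition G and*

$$
\log d\le cR\,\frac{(\log n)^2}{\log\log n},\tag{3}
$$

*we have*

$$
\mathbb P(\hat S_i=S_i)\to1,\qquad \hat\theta_i-\theta_i=O_p\Big(\frac1{\sqrt{nR}}+\frac{(\log n)^2}{n}\Big),
$$

*uniformly over all supports $S_1,\dots,S_d$ and all deep equations $i$.*

In a strongly connected system the expected fraction of wrongly identified equations therefore tends to zero. For $R\le n/(\log n)^4$ the coefficients are estimated at the parametric rate, with no loss due to the dimension.

The next result needs neither genericity nor depth. It allows the statistician to know all the other equations and to design the experiments.

**Theorem 2.** *Fix all equations except the $i$-th. Let $\mathcal S$ be a family of supports for equation $i$, each with given coefficients. Assume that every resulting system satisfies Condition S for all initial values in a set $\Xi$. Let the initial values be chosen in $\Xi$ by any rule, possibly randomized and depending on earlier experiments, and let them be known. Then every estimator $\hat S$ satisfies*

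$$
\frac1{|\mathcal S|}\sum_{S\in\mathcal S}\mathbb P_S(\hat S=S)\le\frac C{\log n}+\frac{e^{RH_n}}{|\mathcal S|},
$$

*where $H_n=C(\log n)^2$. If all the systems are linear, one may take $H_n=(1+o(1))I_n$, where*

$$
I_n=\frac{(\log n)^2}{8\log\log n}.
$$

A *rewiring* of equation $i$ replaces its $s_i\ge1$ monomials by any $s_i$ monomials and keeps the coefficients. There are $\binom p{s_i}=d^{qs_i+o(1)}$ rewirings. They satisfy Condition S with enlarged constants if $q=1$ or if the window is short.

For every such system, Theorem 2 shows that the average probability of recovery tends to zero once $\log d\ge CR(\log n)^2$. In that range, any hypotheses that guarantee consistent selection must fail for almost all rewirings. For linear systems this applies in particular to the hypotheses of [6].

Theorem 2 also shows that the order in (3) is optimal for every $q$. Let the other $d-1$ equations form a strongly connected linear system not involving $x_i$, and give equation $i$ one unknown parent. All the resulting equations are deep. Conditioning on the coefficients, we see that Theorem 1 is false for $c>1/8$.

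### 4.2. Linear systems

For $q=1$ the two bounds meet.

**Theorem 3.** *Let $q=1$ and fix $\gamma\in(0,1)$.*

*(i) If Condition G holds, equation $i$ is deep, and $s_i\log d\le(1-\gamma)RI_n$, then the conclusions of Theorem 1 hold.*

*(ii) If Condition S holds and $s_i\log d\ge(1+\gamma)RI_n$, then for every design as in Theorem 2 and every estimator, the probability of recovering the support, averaged over the rewirings of equation $i$, tends to zero.*

Thus one experiment carries $(1+o(1))I_n$ nats of information about the regulators of a node, whatever the graph. The direct estimator extracts all of it to first order. With a single trajectory, the critical sample size is

$$
n=\exp\Big\{(2+o(1))\sqrt{s_i\log d\,\log\log d}\Big\}.
$$

This is smaller than every power of $d$ and larger than every power of $\log d$.

## 5. Discussion

The direct method keeps its parametric rate far beyond fixed dimension and without knowledge of the equations. It stops working only at the order of $\log d$ at which every method fails. The thresholds also show how to trade measurements against experiments: doubling the number of experiments squares the admissible number of species, whereas doubling $n$ has no first-order effect on $\log d$.

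Some depth is necessary. Suppose that $q=1$ and that the other $d-1$ equations are uncoupled. Then $x_i$ ranges over a Lipschitz family with $4s_i+3$ parameters, and the proof of Theorem 2 applies with $H_n=C\log n$. A single experiment then requires $n\ge d^c$. Simultaneous recovery of all $d$ equations is not claimed, since Condition G allows the smallest coefficient to be of order $1/d$.

Several questions remain.

- For an individual nonlinear system, Theorems 1 and 2 differ by a factor $\log\log n$. We do not know whether nonlinearity can gain this factor.
- The constant in (3) produced by the proof is very small, and the results are asymptotic.
- Condition G excludes exact ties between coefficients, such as stoichiometric ones, and Condition S excludes hubs.
- We do not know whether the threshold can be reached in a running time whose exponent does not depend on $s$.

## Appendix A: Proofs

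### A.1. Preliminaries

On the complex polydisc $\|z\|_\infty\le4B$ we have $\|F(z)\|_\infty\le C$. Moreover, $DF(z)$ has at most $\Delta+1$ nonzero entries in each row and column, all bounded by $C$. Hence there is a constant $\tau\in(0,1/4)$ with the following properties. For $\|z\|_\infty\le2B$ and complex $|t|\le4\tau$:

- the flow $\Phi_t(z)$ is holomorphic and $\|\Phi_t(z)-z\|_\infty\le B$;
- $D\Phi_t(z)$ and its inverse have Euclidean operator norm at most $C$.

In particular, each $x_j$ extends holomorphically, with bound $2B$, to the $4\tau$-neighbourhood of $[0,1]$. Put

$$
\|P\|_*=\max_{|t|\le2\tau}|P(x(t))|,\qquad X_{ju}(t;z)=\partial\Phi_t(z)_j/\partial z_u .
$$

We write $[t^k]g$ for the $k$-th Taylor coefficient of $g$ at $0$, and $\|\cdot\|_2$ for the norm of $L^2[0,1]$.

With $\mathcal L=\sum_wF_w\partial_w$ we have $[t^k]\Phi_t(z)_j=\mathcal L^kz_j/k!$. This is a polynomial in $(\theta,z)$, homogeneous of degree $k$ in $\theta$. It involves $z_u$ only if $\operatorname{dist}(u,j)\le k$. Thus

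$$
X_{ju}=O\big(t^{\operatorname{dist}(u,j)}\big),\qquad [t^k]X_{ju}\text{ has degree at most }k-\operatorname{dist}(u,j)+1\text{ in each coordinate of }\theta .\tag{4}
$$

To see the second statement, take a monomial in $\theta$ that occurs in $[t^k]X_{ju}$, and set all coefficients outside it to zero. The remaining graph must contain a path from $u$ to $j$. The edges of this path belong to different equations, so the monomial contains at least $\operatorname{dist}(u,j)$ different coefficients.

**Lemma 1.** *If $g$ is holomorphic and $|g|\le1$ on $|t|<4\tau$, then*

$$
\frac1\tau\int_0^\tau\log|g(t)|\,dt\ge C\log\max_{|t|\le3\tau}|g(t)| .
$$

*Consequently $\|P\|_*\le C\|P\|_x^{\,c}$ for $P\in\mathcal P$.*

*Proof.* By the canonical factorization of bounded holomorphic functions, $-\log|g|$ is a positive superposition of Poisson kernels and Green functions of the disc. For each of these, the mean over $[0,\tau]$ is at most $C$ times the minimum over $|t|\le3\tau$. For poles of modulus at least $7\tau/2$ this is Harnack's inequality. For the other poles the mean is bounded above, and the minimum below, by positive constants. This proves the inequality.

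By Jensen's inequality it implies $\max_{|t|\le3\tau}|g|\le C\|g\|_2^c$. Apply this to a constant multiple of $\zeta+\int_0^tP(x)$ with the optimal $\zeta$, and use Cauchy's estimate for the derivative. ∎

The next lemma is an elementary anti-concentration bound in the spirit of [4]. The use of a coefficient of top degree is as in [10].

**Lemma 2.** *Let $\Pi(\theta)$ be a homogeneous polynomial of degree at most $C_0K$, and of degree at most $C_0$ in each variable. Suppose $|\Pi(\theta^\circ)|\ge\beta$ at a point $\theta^\circ$ with at most $C_0K$ nonzero coordinates, each bounded by $C_0$. Then under Condition G,*

$$
\mathbb P(|\Pi(\theta)|\le y\beta)\le C^Ky^c\qquad(y>0),
$$

*with constants that also depend on $C_0$.*

*Proof.* At most $C^K$ monomials are nonzero at $\theta^\circ$, and each is at most $C^K$ there. So one of them has a coefficient of modulus at least $C^{-K}\beta$. Freeze all variables outside this monomial. By homogeneity its coefficient is unchanged.

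Let $f$ be a univariate polynomial of degree at most $C_0$, and let $f_k$ be any of its coefficients. By Remez' inequality, $\{v\in[-B,B]:|f(v)|\le y|f_k|\}$ has measure at most $Cy^{1/C_0}$. Hence $\mathbb E|f(V)|^{-c}\le C|f_k|^{-c}$ for $c=1/(2C_0)$ and any coordinate $V$ of $\theta$.

Integrating out the at most $C_0K$ remaining variables one at a time gives $\mathbb E|\Pi|^{-c}\le C^K\beta^{-c}$. Markov's inequality completes the proof. ∎

Now let $d,i,K$ be as in Proposition 1. Call a set $U$ of at most $r$ nodes *admissible* if it lies within undirected distance $2rK$ of a node of $U\cap N_i$. There are at most $C^K$ admissible sets. We shall use the following observation.

> (★) If $|V'|\le r$ and $j^*\in V'\cap N_i$, then $V'$ has an admissible subset $U\ni j^*$ whose undirected distance from $V'\setminus U$ exceeds $2K$.

Indeed, join two nodes of $V'$ when their undirected distance is at most $2K$, and take the component of $j^*$.

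Fix an admissible $U$ and a level $l$ with $r\le l\le K$. The set $U$ has at least $d^\kappa>r(\Delta+1)^K$ ancestors. So we can fix a node $u$ with $\min_{j\in U}\operatorname{dist}(u,j)=l$.

Define $M_0=0$, $M_{h+1}=rM_h+2r^2$ and $M=M_r$. The sets $\{j\in U:\operatorname{dist}(u,j)\le l+M_h\}$ are nonempty and increasing in $h$. Choose $h<r$ such that the sets for $h$ and $h+1$ coincide, and call this set $W$.

List $W=\{j_1,\dots,j_m\}$ so that the distances $D_a=\operatorname{dist}(u,j_a)$ are nondecreasing. Put

$$
k_1=D_1,\qquad k_{a+1}=\max(D_{a+1},k_a+1),\qquad Z(J)=\det\big((J^{k_{a'}})_{j_au}\big)_{a,a'\le m}.
$$

Then $l\le k_a<l+M_h+r$. The following lemma is a quantitative relative of structural controllability [13].

**Lemma 3.** *For every $\xi\in[1/B,B]^d$ there is a coefficient vector $\theta^\circ$ with at most $CK$ nonzero coordinates, each bounded by $C$, for which $F(\xi)=0$ and $J=DF(\xi)$ satisfies $|Z(J)|\ge C^{-K}$.*

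*Proof.* Take a tree of shortest paths from $u$ to $W$. It has at most $CK$ nodes. For each node $w\ne u$ of the tree, give coefficient $1$ to one monomial of $S_w$ that contains the variable of its predecessor. Set all other $\theta_{w\mu}$ to zero. The off-diagonal entries of $J$ are then nonnegative, vanish off the graph, and are at least $B^{-q}$ on the tree.

Choose the $\lambda_w$ so that $J_{j_aj_a}=y_a\in[0,1]$ and all other diagonal entries vanish. Then choose the $b_w$ so that $F(\xi)=0$.

Expand $(J^k)_{j_au}$ as a sum over walks. As a polynomial in $y$ it has degree at most $k-D_a$. Its part of that degree comes from shortest paths with loops inserted, and such paths avoid $j_{a'}$ for $a'>a$.

Consider the part of $Z$ of top degree in $y$. There $y_m$ occurs only in the last row, and the power $y_m^{k_m-D_m}$ occurs only in the last column. Proceeding upwards, the coefficient of $\prod_ay_a^{k_a-D_a}$ in $Z$ equals

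$$
\prod_a(J^{D_a})_{j_au}\ge C^{-K}.
$$

Since $Z$ has bounded degree in $y$, it follows that $|Z|\ge C^{-K}$ for some $y\in[0,1]^m$. ∎

Let $O_u$ be the set of nodes $w$ with $\operatorname{dist}(u,w)<r$.

**Lemma 4.** *For each $(U,l)$ there is a family of at most $C$ polynomials $\Pi(\theta,z)$ with the following properties.*

*(a) For $\|z\|_\infty\le2B$ and $\|\theta\|_\infty\le B$, we have $|\Pi(\theta,z)|\le C^K$.*

*(b) For every fixed $\xi\in[1/B,B]^d$ and $y>0$, we have $\mathbb P(\max_\Pi|\Pi(\theta,\xi)|\le y)\le K^{CK}y^c$.*

*(c) Let $\|z\|_\infty\le B$. Let $g_j$, $j\in U$, be holomorphic and bounded by a constant on $|t|\le\tau$, with $|g_j(0)|\ge\beta$ for some $\beta\in(0,1]$. Then for each $\Pi$ there are $w\in O_u$ and $k\le l+M$ such that*

$$
\Big|[t^k]\sum_{j\in U}g_j(t)X_{jw}(t;z)\Big|\ge C^{-K}\beta^{M+1}|\Pi(\theta,z)| .
$$

*Proof.* Put $l_0=l-r$ and $\omega=\sum_ak_a-\binom m2$. Then $0\le\omega-ml_0\le M_{h+1}$. For $O\subset O_u$ with $|O|=m$, define

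$$
\Pi_O=[t^\omega]\det(X_{jw})_{j\in W,\,w\in O}.
$$

Here $\operatorname{dist}(w,j)\ge l_0$. So only Taylor coefficients of orders $l_0,\dots,l_0+M$ enter $\Pi_O$, and Cauchy's estimates give (a). By (4), $\Pi_O$ has bounded degree in each coordinate of $\theta$. It is homogeneous of degree $\omega$ in $\theta$.

(b) At the point $\theta^\circ$ of Lemma 3, $\xi$ is an equilibrium, so $X(t;\xi)=e^{tJ}$. The Wronskian of the $m$ functions $(e^{tJ})_{j_au}$ equals

$$
\sum_{k_1'<\dots<k_m'}\det\big((J^{k'_{a'}})_{j_au}\big)\,\frac{\prod_{a<a'}(k'_{a'}-k'_a)}{\prod_ak'_a!}\;t^{\sum_ak'_a-\binom m2}.
$$

A determinant in this sum vanishes unless $k'_a\ge D_a$ for all $a$, and this forces $k'_a\ge k_a$ for all $a$. So the coefficient of $t^\omega$ has modulus at least $|Z(J)|/\prod_ak_a!\ge K^{-CK}$.

For $k<m$, the $k$-th derivative of $(e^{tJ})_{ju}$ is $\sum_{w\in O_u}(e^{tJ})_{jw}(J^k)_{wu}$. By the Cauchy–Binet formula, the Wronskian is therefore a combination, with bounded coefficients, of the determinants that define the $\Pi_O$. Hence $|\Pi_O(\theta^\circ,\xi)|\ge K^{-CK}$ for some $O$, and Lemma 2 gives (b).

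(c) Let $\tilde X=t^{-l_0}(X_{jw})_{j\in W,w\in O}$ and $f_w=\sum_{j\in U}g_jX_{jw}$. For $j\in U\setminus W$ and $w\in O$, the choice of $W$ gives $\operatorname{dist}(w,j)>l_0+M_{h+1}$. Hence, as row vectors,

$$
(g_j)_{j\in W}\,\tilde X\equiv t^{-l_0}(f_w)_{w\in O}\pmod{t^{M_{h+1}+1}}.
$$

Multiply by the adjugate of $\tilde X$, take the first component, and divide by $g_{j_1}$. The left side becomes $\det\tilde X$, whose coefficient of $t^{\omega-ml_0}$ is $\Pi_O$.

Up to order $M$, the Taylor coefficients of the adjugate are at most $C^K$, and those of $1/g_{j_1}$ are at most $C\beta^{-M-1}$. Comparing coefficients proves (c). ∎

### A.2. Proof of Proposition 1

We first show that a polynomial which is small along the trajectory has small partial derivatives in the variables of $N_i$.

**Claim.** *There are constants $\eta\in(0,1)$ and $C_1$ such that for every $\delta\le K^{-C_1K}$ there is an event $\mathcal G_\delta$ with $\mathbb P(\mathcal G_\delta^c)\le\delta^c$ and*

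$$
\mathbb P\big(\mathcal G_\delta\cap\{\|P\|_*\le\delta,\ \|\partial_{j^*}P\|_*\ge\delta^\eta\}\mid\theta\big)\le\delta^{cK}\tag{5}
$$

*for all $j^*\in N_i$ and all $P$ with $P/q!\in\mathcal P$.*

We fix $\eta$ at the end of Step 4. Until then the constants $C$ do not depend on $\eta$. The constant $C_1$ is chosen after $\eta$, so large that every factor $K^{CK}$ below is at most $\delta^{-\eta}$.

Let $\Lambda$ be the set of levels $l=r,\ r+(M+r+1),\ r+2(M+r+1),\dots$ that do not exceed $K-M$. Then $|\Lambda|\ge cK$.

Let $\mathcal G_\delta$ be the event that $\max_\Pi|\Pi(\theta,\xi)|\ge\delta^\eta$ for every admissible $U$ and every $l\in\Lambda$. By Lemma 4(b) and a union bound, $\mathbb P(\mathcal G_\delta^c)\le K^{CK}\delta^{c\eta}\le\delta^{c\eta/2}$ if $C_1$ is large enough.

Fix a point $(\theta,\xi)$ of the event in (5). Let $V$ be the set of variables of $P$, and put $g_j(t)=\partial_jP(x(t))$.

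*Step 1: a gap in the gradient.* Let $A\ge2$ be a constant, chosen in Step 3. Consider the $r$ intervals $[\delta^{\eta A^{h+1}},\delta^{\eta A^h})$ for $0\le h<r$. Since $\|\partial_{j^*}P\|_*\ge\delta^\eta$, one of them contains none of the numbers $\|\partial_jP\|_*$, $j\in V$. Write this interval as $[\alpha^A,\alpha)$.

Let $V'=\{j\in V:\|\partial_jP\|_*\ge\alpha\}$, and let $U\subset V'$ be given by (★). For $l\in\Lambda$, choose a polynomial $\Pi_l$ of the family for $(U,l)$ with $|\Pi_l(\theta,\xi)|\ge\delta^\eta\ge\alpha$.

*Step 2: a good time.* Apply Lemma 1 to $g_j/C$ for $j\in U$, and to $C^{-K}\Pi_l(\theta,x(t))$ for $l\in\Lambda$. It shows that the nonnegative function

$$
\sum_{j\in U}\log\frac C{|g_j(t)|}+\frac1{|\Lambda|}\sum_{l\in\Lambda}\log\frac{C^K}{|\Pi_l(\theta,x(t))|}
$$

has mean at most $C\log(1/\alpha)$ over $[0,\tau]$.

So there is a time $t_0\in[0,\tau]$ with two properties. First, $|g_j(t_0)|\ge\alpha^C$ for all $j\in U$. Second, $|\Pi_l(\theta,x(t_0))|\ge\alpha^C$ for all $l$ in a set $\Lambda'\subset\Lambda$ with $|\Lambda'|\ge|\Lambda|/2$.

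*Step 3: many large singular values.* Consider the derivative, with respect to the state $x(t_0)$, of the Taylor coefficients of $P(x(t_0+t))$ up to order $K$. This is the matrix

$$
\Psi_{kw}=[t^k]\sum_{j\in V}g_j(t_0+t)X_{jw}(t;x(t_0)),\qquad 0\le k\le K,\quad 1\le w\le d .
$$

Write $\Psi=\Psi'+\Psi''$, where $\Psi'$ collects the terms with $j\in V'$. Cauchy's estimates give

$$
\|\Psi'\|\le C^K\le\alpha^{-1},\qquad \|\Psi''\|\le C^K\alpha^A\le\alpha^{A-1}.
$$

For $l\in\Lambda'$, Lemma 4(c) supplies a row $k(l)\le l+M$ and a column $w(l)$. The node $w(l)$ is within undirected distance $K$ of $U$. By (★) and (4), the nodes of $V'\setminus U$ do not contribute to this column. Hence $|\Psi'_{k(l)w(l)}|\ge\alpha^C$.

If $l'>l$, then the directed distance from $w(l')$ to $U$ is at least $l'-r>l+M$. So $\Psi'_{k(l)w(l')}=0$. These rows and columns therefore form a triangular submatrix of $\Psi'$, with determinant at least $\alpha^{C|\Lambda'|}$ in modulus.

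All singular values of this submatrix are at most $\alpha^{-1}$. Hence at least half of them are at least $\alpha^{C_2}$, where $C_2$ does not depend on $A$.

Put $\nu=\lceil|\Lambda|/4\rceil$ and $A=C_2+2$. Then the $\nu$-th largest singular value of $\Psi$ satisfies

$$
\sigma_\nu(\Psi)\ge\alpha^{C_2}-\alpha^{C_2+1}\ge\delta^{C\eta}.
$$

*Step 4: a volume estimate.* Let $T_k(\xi)=(2\tau)^k[t^k]P(x(t))$ for $k\ge0$. This is a polynomial in $\xi$ of degree at most $q(k+1)$. It involves only the at most $r(\Delta+1)^k$ variables from which $V$ can be reached in at most $k$ steps. Cauchy's estimates give

$$
|T_k|\le\|P\|_*\le\delta,\qquad \|\nabla T_k\|\le C2^{-k}.
$$

By the chain rule, $\Psi=\mathcal E\cdot DT\cdot D\Phi_{t_0}(\xi)^{-1}$. Here $\mathcal E$ maps a sequence $(y_k)\in\ell^2$ to the first $K+1$ Taylor coefficients at $t_0$ of $\sum_ky_k(t/2\tau)^k$, and $\|\mathcal E\|\le C^K$. Therefore $\sigma_\nu(DT)\ge\delta^{C\eta}$.

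A bound of the same form holds after discarding the rows $k\ge N$, where $N=\lceil C\eta\log(1/\delta)\rceil$. What remains has at most $\delta^{-C\eta}$ rows and nonzero columns. By the Cauchy–Binet formula, some $\nu\times\nu$ minor has modulus at least $\delta^{C\eta\nu}$. This minor belongs to a list of at most $\delta^{-C\eta\nu}$ minors, and the list does not depend on $\xi$.

Fix one minor of the list, and condition on the coordinates of $\xi$ outside its columns. Its rows define a polynomial map from $\mathbb R^\nu$ to $\mathbb R^\nu$. By Bézout's theorem, each point has at most $(qN)^\nu$ preimages at which the Jacobian is nonzero.

By the area formula, the probability that this map lands in $[-\delta,\delta]^\nu$ with Jacobian at least $\delta^{C\eta\nu}$ in modulus is at most

$$
B^\nu(qN)^\nu(2\delta)^\nu\delta^{-C\eta\nu}.
$$

Summing over the list bounds the left side of (5) by $\delta^{\nu(1-C\eta)}$. Choose $\eta$ so that $C\eta\le1/2$. Since $\nu\ge cK$, the Claim follows.

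*Conclusion.* If $\|P\|_x\le\delta$, then Lemma 1 gives $\|P\|_*\le\delta_0$, where $\delta_0$ is a fixed positive power of $\delta$. Put $\delta_h=\delta_0^{\eta^h}$ and $\mathcal G=\bigcap_{h<q}\mathcal G_{\delta_h}$. All $\delta_h$ with $h<q$ are in the range of the Claim if the constant $C$ of the proposition is large enough.

Apply the Claim with $\delta_h$ to each partial derivative of $P$ of order $h<q$ in the variables of $N_i$. On $\mathcal G\cap\{\|P\|_x\le\delta\}$, outside an event of conditional probability at most $C\delta_{q-1}^{cK}$, every such derivative of order $h\le q$ then has $\|\cdot\|_*\le\delta_h$.

Taylor's formula in the variables of $N_i$ gives

$$
P_\mu(x)=\sum_{\mu'}\frac{\partial^{\mu+\mu'}P(x)\,(-x)^{\mu'}}{\mu!\,\mu'!}.
$$

So $\|P_\mu\|_*\le C\delta_q$ for every $\mu$. For a sufficiently small constant $c$, this contradicts $\delta^c$-visibility. ∎

### A.3. Proof of Proposition 2

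Now $x'=b+Jx$ with $\|J\|\le C$. For each admissible $U$, take the level $l=K$ and form $Z=Z_U(J)$ as in Section A.1. This is a homogeneous polynomial in $\theta$, and by (4) it has bounded degree in each variable. By Lemmas 2 and 3 and a union bound, the event

$$
\mathcal G=\{|Z_U(J)|\ge e^{-C_3K}\text{ for all admissible }U\}
$$

has probability at least $1-e^{-K}$ if $C_3$ is large.

Fix $\theta\in\mathcal G$, and write $P(x)=v_0+v^Tx$. We claim that

$$
\|v^Tf(J)\|\ge e^{-CK}\quad\text{for every monic polynomial }f\text{ of degree at most }K.\tag{6}
$$

Replacing a root of $f$ of modulus greater than $2\|J\|$ by $0$ does not increase the left side. So we may assume that all roots are bounded by $C$. Then $\|f(J)\|\le C^K$.

Let $A$ be a large constant. As in Step 1 above, there is an $\alpha\in[e^{-(1+rA)K},e^{-K}]$ such that no $|v_j|$ lies in $[\alpha e^{-AK},\alpha)$. Let $V'=\{j:|v_j|\ge\alpha\}$. This set meets $N_i$, so (★) gives an admissible $U\subset V'$.

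Write $v_U$ for the restriction of $v$ to $U$. By (★), the rows $v_U^Tf(J)$ and $v_{V'\setminus U}^Tf(J)$ have disjoint supports. Hence

$$
\|v^Tf(J)\|\ge\|v_U^Tf(J)\|-C^K\alpha e^{-AK}.\tag{7}
$$

Divide $z^{k_a}$ by $f(z)$, with quotient $f_a$. The coefficients of $f_a$ are complete symmetric polynomials in the roots of $f$, so $\|f_a(J)\|\le C^K$. The remainder has degree less than $K$. Its value at $J$ therefore has a zero entry at $(j,u)$ for every $j\in U$. Also $(J^{k_a})_{ju}=0$ for $j\in U\setminus W$. Thus

$$
\Big|\sum_{j\in W}v_j(J^{k_a})_{ju}\Big|=\big|\big(v_U^Tf(J)f_a(J)\big)_u\big|\le C^K\|v_U^Tf(J)\|,\qquad a\le m .
$$

On the left is a linear system in $(v_j)_{j\in W}$ with determinant $Z_U(J)$ and entries bounded by $C^K$. Cramer's rule gives $\|v_U^Tf(J)\|\ge e^{-CK}\alpha$, with $C$ independent of $A$. For large $A$, (7) now yields (6).

By (6), each of the rows $v^TJ^k$, $0\le k<K$, has distance at least $e^{-CK}$ from the span of the preceding ones. So their Gram determinant is at least $e^{-CK^2}$. These rows have at most $r(\Delta+1)^K$ nonzero columns. Hence one $K\times K$ minor has modulus at least $e^{-CK^2}$.

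Let $\rho(t)=\zeta+\int_0^tP(x)$ with the optimal $\zeta$. Then $\rho^{(k+1)}(0)$ equals $v^TJ^k\xi$ plus a term that does not depend on $\xi$. Conditioning on the coordinates of $\xi$ outside the minor, we see that $(\rho'(0),\dots,\rho^{(K)}(0))$ has a density bounded by $e^{CK^2}$.

Finally, $|\rho^{(k)}|\le C^{k+1}$ on $[0,1]$. So the Taylor polynomial of $\rho$ of degree $N=\lceil CL/\log L\rceil\ge K$ approximates $\rho$ within $e^{-L}$. The coefficients of a polynomial of degree $N$ are at most $C^N$ times its $L^2[0,1]$ norm, as one sees by expanding in Legendre polynomials.

Thus $\|P\|_x\le e^{-L}$ implies $|\rho^{(k)}(0)|\le k!\,C^Ne^{-L}$ for $k\le K$. The probability of this is at most

$$
e^{CK^2}\prod_{k=1}^K2\,k!\,C^Ne^{-L}\le\exp\Big\{-KL+\tfrac12K^2\log K+\frac{CKL}{\log L}\Big\}.
$$

Since $K\log K\le L$, the proposition follows. ∎

### A.4. Proof of Theorem 1 and Theorem 3(i)

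*The smoother.* Let $f$ be a polynomial of degree $m_n$. The $L^2$ Markov inequality $\|f'\|_2\le Cm_n^2\|f\|_2$ gives

$$
\Big|\|f\|_2^2-\frac1n\sum_{k=1}^nf(k/n)^2\Big|\le\frac2n\|f\|_2\|f'\|_2\le\frac{Cm_n^2}n\|f\|_2^2 .
$$

So for large $n$ the squared empirical and $L^2$ norms of $f$ agree within a factor $2$.

Condition on $\theta$ and the initial values. By Bernstein's theorem on polynomial approximation of analytic functions, the bias of $\hat x_j^{(a)}$ has $L^2$ norm at most $Ce^{-cm_n}$. Expanding the stochastic part in an empirically orthonormal basis gives two further facts:

- its squared $L^2$ norm is at most $2\sigma^2/n$ times a $\chi^2_{m_n+1}$ variable;
- for every fixed $w\in L^2[0,1]$,

$$
\operatorname{var}\int_0^1w\,\hat x_j^{(a)}\,dt\le2\sigma^2\|w\|_2^2/n .\tag{8}
$$

In both theorems $\log d\le R(\log n)^2$. A chi-square tail bound and a union bound over $j$ therefore give, with probability tending to one,

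$$
\max_{j\le d}\frac1R\sum_a\|\hat x_j^{(a)}-x_j^{(a)}\|_2^2\le C(\log n)^2/n=o(\epsilon_n^2).\tag{9}
$$

*Reduction to identifiability.* Write $\|P\|_a$ for $\|P\|_{x^{(a)}}$. On the event (9), uniformly over candidates with coefficients in $[-B,B]$,

$$
Q_n(\tilde F_i)^{1/2}=\Big(\frac1R\sum_a\|F_i-\tilde F_i\|_a^2\Big)^{1/2}+o(\epsilon_n).
$$

In particular $S_i$ is accepted.

Suppose $\hat S_i\ne S_i$. Then $|\hat S_i|\le s_i$. We claim that some monomial of $S_i$ is not the $N_i$-part of any monomial of $\hat S_i$. Otherwise, taking $N_i$-parts would be a bijection from $\hat S_i$ to $S_i$. Since $\hat S_i\ne S_i$, the set $\hat S_i$ would then have a strictly larger sum of degrees, contrary to the selection rule.

For such a monomial $\mu$, the accepted candidate gives $P=F_i-\tilde F_i$ with $P_\mu=\theta_{i\mu}$. Below we choose $K\to\infty$ with $K=o(\log n)$. With probability tending to one, $|\theta_{i\mu}|\ge2e^{-K}$ for all $\mu\in S_i$.

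Round the coefficients of $P$ to multiples of $1/n$. On these events, $\hat S_i\neq S_i$ implies that there is a polynomial $P\in\mathcal P$ such that

$$
P\text{ is }e^{-K}\text{-visible at }i,\qquad \frac1R\sum_a\|P\|_a^2\le9\epsilon_n^2 .\tag{10}
$$

It belongs to a deterministic list of at most $p^{s_i}n^C$ polynomials. If $q=1$, the visible coefficient belongs to a parent of $i$.

*Selection in Theorem 1.* Take $\delta=n^{-1/3}$ and

$$
K=\min\big\{\lfloor c_1\log n/\log\log n\rfloor,\ \lceil\sqrt{\log d}\,\rceil\big\}.
$$

Here $c_1$ is so small that Proposition 1 applies. Note that $\delta^c\le e^{-K}$ for large $n$.

By Markov's inequality, with probability tending to one the event $\mathcal G$ holds in at least $3R/4$ of the experiments. By (10), $\|P\|_a\le\delta$ in at least $R/2$ of them. So both hold in at least $R/4$ experiments.

Given $\theta$, the experiments are independent. A union bound over the list and over the subsets of experiments gives

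$$
\mathbb P(\hat S_i\ne S_i)\le o(1)+p^{s}n^C2^Rn^{-cKR/12}.
$$

The factors $n^C$ and $2^R$ are negligible because $K\to\infty$.

If $K$ equals the first term of the minimum, the bound tends to zero under (3) with a sufficiently small constant. Otherwise $K\log n\ge c_1^{-1}K^2\log\log n\ge c_1^{-1}\log d\,\log\log n$, and the bound again tends to zero.

*Selection in Theorem 3(i).* By (10), $\|P\|_a\le5\epsilon_n/\sqrt\gamma$ in at least $(1-\gamma/2)R$ experiments. Write $5\epsilon_n/\sqrt\gamma=e^{-L}$, so that $L\sim\frac12\log n$. Take

$$
K=\min\big\{\lfloor L/\log L\rfloor,\ \lceil\sqrt{\log d}\,\rceil\big\}.
$$

Proposition 2 and the same union bound give

$$
\mathbb P(\hat S_i\ne S_i)\le o(1)+d^{s_i}n^C2^R\exp\{-(1-\gamma/2-o(1))RKL/2\}.
$$

If $K=\lfloor L/\log L\rfloor$, then $KL/2\sim I_n$, and the bound tends to zero because $s_i\log d\le(1-\gamma)RI_n$. Otherwise $KL\ge\log d\,\log L$, and the same conclusion holds.

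*The rate.* It remains to treat the least squares estimator on the true support. This part follows the expansion in [8], except that the Gram matrix must be controlled uniformly in $d$.

Let $G_a(t)$ be the vector of the integrals over $[0,t]$ of $1$, $x_i$ and $x^\mu$, $\mu\in S_i$, along trajectory $a$. Centre it to have mean zero over $[0,1]$. Define $\hat G_a$ in the same way from $\chi(\hat x^{(a)})$. Put

$$
\Gamma_a=\int_0^1G_aG_a^T\,dt,\qquad \hat\Gamma=\frac1R\sum_a\int_0^1\hat G_a\hat G_a^T\,dt .
$$

For a unit vector $v$ we have $v^T\Gamma_av=\|P_v\|_a^2$, where $P_v$ is the polynomial with coefficient vector $v$. It involves only variables of $N_i$, so it is $(s+2)^{-1/2}$-visible.

Apply Proposition 1 on a $\delta$-net of the unit sphere, with a constant $K$ such that $cK\ge s+3$. For small $\delta$ and large $d$,

$$
\mathbb P\big(\lambda_{\min}(\Gamma_a)\le\delta^2\big)\le(C\delta)^c+(C/\delta)^{s+2}(C\delta)^{cK}.
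$$

This tends to zero with $\delta$, uniformly in $d$. By Markov's inequality, with probability arbitrarily close to one, at least half of the $\Gamma_a$ have smallest eigenvalue above $\delta^2$. Together with (9), this gives $\|\hat\Gamma^{-1}\|=O_p(1)$.

The normal equations give

$$
\hat\theta_i-\theta_i=\hat\Gamma^{-1}\frac1R\sum_a\int_0^1\hat G_a(t)\Big[\hat x_i^{(a)}(t)-x_i^{(a)}(t)-\int_0^t\big\{F_i(\chi(\hat x^{(a)}))-F_i(x^{(a)})\big\}\,dv\Big]dt .
$$

The first and second derivatives of $F_i\circ\chi$ are bounded. By Taylor expansion and Fubini's theorem, the $a$-th summand equals

$$
\sum_{j\in N_i}\int_0^1w_{aj}\,(\hat x_j^{(a)}-x_j^{(a)})\,dt+O\Big(\sum_{j\in N_i}\|\hat x_j^{(a)}-x_j^{(a)}\|_2^2\Big),
$$

where the functions $w_{aj}$ are bounded and depend only on $(\theta,\xi^{(a)})$.

By (8) and independence, the average of the linear terms is $O_p((nR)^{-1/2})+O(e^{-cm_n})$. By (9), the average of the remainders is $O_p((\log n)^2/n)$. ∎

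### A.5. Proof of Theorem 2 and Theorem 3(ii)

*Counting trajectories.* Let $\epsilon=n^{-1/2}$ and $L=\log(1/\epsilon)$. We partition the possible functions $x_i$ into $\mathcal N$ cells of diameter at most $C\epsilon$ in the supremum norm on $[0,1]$.

In general $x_i$ is holomorphic and bounded on the $4\tau$-neighbourhood of $[0,1]$. Split $[0,1]$ into at most $C$ intervals of length at most $\tau$. On each interval, round $CL$ Taylor coefficients to precision $\epsilon/L$. This gives $\log\mathcal N\le CL^2$.

For linear systems, $|x_i^{(k)}|\le C^{k+1}$ on $[0,1]$, where the superscript now denotes a derivative. Let $N$ be the least integer with $C^{N+1}/N!\le\epsilon$. Then $N\log N=L+O(N)$ and $N\sim L/\log L$. Rounding the first $N$ Taylor coefficients at $0$ to multiples of $\epsilon/N$ gives

$$
\log\mathcal N\le\sum_{k<N}\log\frac{3NC^{k+1}}{k!\,\epsilon}=NL-\tfrac12N^2\log N+O(N^2)=(1+o(1))\frac{L^2}{2\log L}=(1+o(1))I_n .
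$$

*Systems in the same cell.* Take two systems of the family with the same initial value, and suppose their $i$-th coordinates lie in the same cell. Their other coordinates solve the same equations, driven by inputs that differ by at most $C\epsilon$.

The Jacobian of these equations has Euclidean operator norm at most $C$. By Gronwall's inequality, the full state vectors therefore differ by at most $C\epsilon$ in Euclidean norm at all times.

So the mean vectors of the $nd$ observations differ by at most $C$ in Euclidean norm. The log-likelihood ratio $\ell$ of the two systems for one experiment is Gaussian with bounded mean and variance. In particular $\mathbb E\ell^+\le C$.

*Change of measure.* For each initial value and each nonempty cell, fix a representative in $\mathcal S$. Define a law $\mathbb Q$ for the whole data set as follows. Run the given design rule. In each experiment, draw a nonempty cell uniformly at random and generate the data from its representative. Then

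$$
\frac{d\mathbb P_S}{d\mathbb Q}\le\mathcal N^R\exp\Big(\sum_{a=1}^R\ell_a\Big),
$$

where $\ell_a$ is the log-likelihood ratio, in experiment $a$, of $S$ against the representative of its cell.

Conditioning on the past gives $\mathbb E_S\sum_a\ell_a^+\le CR$. Therefore

$$
\mathbb P_S(\hat S=S)\le\mathbb P_S\Big(\sum_a\ell_a>R\log n\Big)+(n\mathcal N)^R\,\mathbb Q(\hat S=S)\le\frac C{\log n}+(n\mathcal N)^R\,\mathbb Q(\hat S=S).
$$

Since $\sum_S\mathbb Q(\hat S=S)\le1$, averaging over $S$ proves Theorem 2 with $H_n=\log(n\mathcal N)$.

For Theorem 3(ii), take $\mathcal S$ to be the family of all rewirings. Then $\log|\mathcal S|=s_i\log d-O(1)$, and $RH_n-\log|\mathcal S|\to-\infty$. ∎

## References

[1] Bento, J., Ibrahimi, M. and Montanari, A. (2010). Learning networks of stochastic differential equations. *Advances in Neural Information Processing Systems* 23.

[2] Boullé, N., Halikias, D., Otto, S. E. and Townsend, A. (2026). One-shot identification of analytic systems. arXiv:2611.30470.

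[3] Brunton, S. L., Proctor, J. L. and Kutz, J. N. (2016). Discovering governing equations from data by sparse identification of nonlinear dynamical systems. *Proc. Natl. Acad. Sci. USA* 113, 3932–3937.

[4] Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8, 233–248.

[5] Casolo, C., Becker, S. and Kilbertus, N. (2025). Identifiability challenges in sparse linear ordinary differential equations. arXiv:2506.09816.

[6] Chen, S., Shojaie, A. and Witten, D. M. (2017). Network reconstruction from high-dimensional ordinary differential equations. *J. Amer. Statist. Assoc.* 112, 1697–1707.

[7] Dai, X. and Li, L. (2022). Kernel ordinary differential equations. *J. Amer. Statist. Assoc.* 117, 1711–1725.

[8] Dattner, I. and Klaassen, C. A. J. (2015). Optimal rate of direct estimators in systems of ordinary differential equations linear in functions of the parameters. *Electron. J. Stat.* 9, 1939–1973.

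[9] Fattahi, S., Matni, N. and Sojoudi, S. (2019). Learning sparse dynamical systems from a single sample trajectory. arXiv:1904.09396.

[10] Glazer, I. and Mikulincer, D. (2022). Anti-concentration of polynomials: dimension-free covariance bounds and decay of Fourier coefficients. *J. Funct. Anal.* 283.

[11] Himmelblau, D. M., Jones, C. R. and Bischoff, K. B. (1967). Determination of rate constants for complex kinetics models. *Ind. Eng. Chem. Fundam.* 6, 539–543.

[12] Kolmogorov, A. N. and Tikhomirov, V. M. (1959). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14(2), 3–86.

[13] Lin, C.-T. (1974). Structural controllability. *IEEE Trans. Automat. Control* 19, 201–208.

[14] Lu, T., Liang, H., Li, H. and Wu, H. (2011). High-dimensional ODEs coupled with mixed-effects modeling techniques for dynamic gene regulatory network identification. *J. Amer. Statist. Assoc.* 106, 1242–1258.

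[15] Meng, L. and Wang, S. (2026). Decoding gene regulatory networks from single-cell RNA velocity. arXiv:2608.09722.

[16] Pan, Y. and Bölcskei, H. (2026). Recovering governing equations from solution data: identifiability bounds for linear and nonlinear ODEs. arXiv:2606.27285.

[17] Qiu, X., Xu, T., Soltanalizadeh, B. and Wu, H. (2021). Identifiability analysis of linear ordinary differential equation systems with a single trajectory. arXiv:2103.05660.

[18] Quinn, K. N., Wilber, H., Townsend, A. and Sethna, J. P. (2019). Chebyshev approximation and the global geometry of model predictions. *Phys. Rev. Lett.* 122, 158302.

[19] Schaeffer, H., Tran, G. and Ward, R. (2018). Extracting sparse high-dimensional dynamics from limited data. *SIAM J. Appl. Math.* 78, 3279–3295.

[20] Spielman, D. A. and Teng, S.-H. (2004). Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. *J. ACM* 51, 385–463.

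[21] Stanhope, S., Rubin, J. E. and Swigon, D. (2014). Identifiability of linear and linear-in-parameters dynamical systems from a single trajectory. *SIAM J. Appl. Dyn. Syst.* 13, 1792–1815.
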